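# Polarization noise in rare-earth doped glasses: absolute spectrum, gyrotropic content and saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantitative theory of the polarization noise that a resonant laser beam acquires in a glass doped with rare-earth (RE) ions. Kozlov et al. discovered this noise and ascribed it, on qualitative grounds, to fluctuations of linear anisotropy in an optically linear medium. For a weak probe and arbitrary dynamics of the matrix, we obtain its spectrum in shot-noise units and a sum rule for its area. We show that linear anisotropy gives twice as much noise in circular as in linear light. The reported equality of the two signals therefore means, for a weak probe, that half of the noise is gyrotropic, and we show that structural motion produces such noise in Kramers ions. At arbitrary saturation, we relate the noise to the spectral hole burned by the probe and derive a polarization test that holds for any sample thickness.

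## 1. Introduction

Polarization noise of transmitted light is an established probe of spin dynamics [1]. It is strongly enhanced inside an inhomogeneously broadened line [2], which has made it observable in RE-doped crystals [3].

Kozlov et al. [4] found a different kind of noise in Nd- and Yb-doped glasses. It was comparable to shot noise, flat up to 1 GHz and insensitive to magnetic field. In shot-noise units it grew linearly with probe power, and it was the same for linear and circular probes. The authors concluded that it reflects fluctuations of linear anisotropy, driven by tunneling two-level systems (TLS), and that it involves neither gyrotropy nor optical nonlinearity. They took its power to be inversely proportional to the homogeneous width. To our knowledge, its magnitude, spectrum and polarization dependence have not been calculated.

Several ingredients of such a calculation are known. Polarization noise is heterodyned light scattering [5]. Resonant scattering and photon echoes are governed by four-point dipole correlators [6]. The beating of a signal with spontaneous emission is familiar from amplifier theory [7].

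In this paper we combine these ideas to calculate the noise. The results support a structural origin and give the conditions for the inverse-linewidth law. They also correct the conclusions about gyrotropy and nonlinearity.

Section 2 relates the signals obtained with different probes, and Section 3 defines the model. Sections 4 and 5 treat weak and saturating probes. Section 6 compares the results with experiment, and Section 7 summarizes them.

## 2. Noise of gyrotropy versus noise of linear anisotropy

Let a probe with polarization $\mathbf e$ travel along $z$. Let $b(t)$ be the output field in the orthogonal polarization $\mathbf e'$, with $[b(t),b^\dagger(t')]=\delta(t-t')$. A balanced polarimeter is a homodyne detector of $b$. By standard photodetection theory [8], its excess noise in shot-noise units, the quantity measured in [4], is

$$N(f)=\eta\left\{n(f)+n(-f)+2\,\mathrm{Re}\left[e^{-2i\varphi}m(f)\right]\right\},\tag{1}$$

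$$n(f)=\int dt\,e^{-2\pi ift}\langle b^\dagger(t)b(0)\rangle,\qquad m(f)=2\int_0^\infty dt\,\cos(2\pi ft)\langle b(t)b(0)\rangle .$$

Here $\eta\le1$ is the detection efficiency. With a linear probe, $\varphi=0$ gives the rotation noise $N_R$ and $\varphi=\pi/2$ gives the ellipticity noise $N_E$. Their mean, denoted $N_L$, does not contain $m$.

For a weak probe, $b$ is proportional to $\mathbf e'^*\cdot\chi\cdot\mathbf e$, where $\chi$ is the fluctuating complex polarizability. Define

$$\chi_a=\tfrac12(\chi_{yx}-\chi_{xy}),\qquad \chi_\pm=\tfrac12(\chi_{xx}-\chi_{yy})\pm\tfrac i2(\chi_{xy}+\chi_{yx}).$$

The first quantity is the gyrotropy, and the other two describe linear anisotropy. A circular probe measures $\chi_+$ or $\chi_-$. A probe polarized along $x$ measures

$$\chi_{yx}=\chi_a+(\chi_+-\chi_-)/2i .$$

A glass in zero field is statistically isotropic. A rotation by $\vartheta$ about $z$ multiplies $\chi_\pm$ by $e^{\pm2i\vartheta}$ and leaves $\chi_a$ unchanged. Hence these three quantities give no cross terms in $n$, and $m=0$ for a circular probe. A rotation by $\pi$ about $x$ interchanges $\chi_+$ and $\chi_-$, so both helicities give the same noise $N_C$.

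Let $N_G$ be the contribution of $\chi_a$ to $N_L$. Then

$$N_L=N_G+\tfrac12N_C,\qquad G\equiv\frac{N_G}{N_L}=1-\frac{N_C}{2N_L}.\tag{2}$$

This is the noise counterpart of Placzek's decomposition of Raman intensities [9].

Thus the observation $N_C=N_R$ is compatible with the absence of gyrotropy only if $N_E=0$. We show next that causality rules this out.

## 3. Model

The sample has length $L$, ion concentration $c$ and unsaturated transmission $e^{-d}$. The incident photon flux density $\Phi$ is uniform over the beam area $A$. The ions scatter independently through an electric-dipole transition.

We set $\hbar=1$ and work in the frame rotating at the laser frequency. An ion and its environment have the Hamiltonian $\mathcal H_g$ when the ion is in its lower level and $\mathcal H_e+\Delta$ when it is in its upper level. Both levels may have sublevels. The operators $\mathcal H_{g,e}$ are arbitrary and may describe TLS, spins and magnetic fields. The upper level decays with lifetime $T_1$, which includes energy transfer to nonresonant ions.

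The static detuning $\Delta$ is distributed independently of the other parameters. Its density per hertz is $1/W$, and is flat over the range that an ion explores dynamically.

The lowering dipole operators $D_i$ are normalized so that the coupling to the probe is $V+V^\dagger$, with $V=\sqrt\Phi\,\mathbf e\cdot\mathbf D^\dagger$. Each ion then adds $-iD'/\sqrt A$ to $b$, where $D'=\mathbf e'^*\cdot\mathbf D$ [8]. The golden rule gives

$$d=cL\bar M/W,\qquad \bar M=\langle D_xD_x^\dagger\rangle .\tag{3}$$

To first order in $V$, the operator $D'$ acts on the state of the system as $-i\sqrt\Phi\,\chi(t)$, where

$$\chi(t)=\int_0^\infty d\tau\,e^{-\tau/2T_1-i\Delta\tau}\,D'(t)D^\dagger(t-\tau).\tag{4}$$

Here $D=\mathbf e^*\cdot\mathbf D$ and $D_i(t)=e^{i\mathcal H_gt}D_ie^{-i\mathcal H_et}$.

The beam contains $cLA$ ions. The probe is attenuated before scattering and the scattered light after it, so the total factor is $e^{-d}$ at every depth. Cross terms between ions contribute only at $f=0$. Therefore

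$$\langle b^\dagger(t)b(0)\rangle=cL\,\Phi e^{-d}\,\langle\chi^\dagger(t)\chi(0)\rangle .\tag{5}$$

The correlator $\langle b(t)b(0)\rangle$, for $t>0$, has the same prefactor multiplying $-\langle\chi(t)\chi(0)\rangle$. The integral in $\chi(t)$ is then cut at $\tau=t$, because the ion must be excited again after the first emission.

The average over $\Delta$ acts differently on the two correlators. In (5), the detuning enters as $e^{i\Delta(\tau-\tau')}$, which averages to $\delta(\tau-\tau')/W$. The result at $t=0$ is of order $a^4T_1/W$, where $a$ is the norm of the dipole operators.

In $\langle\chi\chi\rangle$, the detuning enters as $e^{-i\Delta(\tau+\tau')}$, and both delays are positive. With $\psi(\tau)=\langle e^{-i\Delta\tau}\rangle$, we have for every $t$

$$|\langle\chi(t)\chi(0)\rangle|\le a^4\int_0^\infty\tau|\psi(\tau)|\,d\tau\equiv a^4/w^2 .\tag{6}$$

The quantity $w$ is the angular half-width of a Lorentzian profile, or the standard deviation of a Gaussian one. The ratio of the two correlators is thus of order $W/(w^2T_1)$. It is below $10^{-6}$ for a terahertz-wide line and $T_1>1\ \mu$s.

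Here and below, a relative error $\epsilon$ in a correlator, uniform in $t$, changes a spectrum smoothed over a bandwidth $B$ by at most about $\epsilon\mathcal A/B$, where $\mathcal A=\int_0^\infty N\,df$. We may therefore drop $m$ and obtain

$$N_R=N_E=N_L .\tag{7}$$

Glazov and Ivchenko found this equality for the spin noise of quantum-dot ensembles [10]. Equation (6) establishes it for arbitrary dynamics.

Thus the two signals compared in [4] determine $G$ through (2). **For a weak probe, pure linear anisotropy gives $N_C=2N_R$, whereas $N_C=N_R$ gives $G=1/2$.**

## 4. Specific features of the weak-probe noise

### Spectrum and area

Combining (1) with (3)–(5) gives

$$N(f)=4P\int_0^\infty dt\,\cos(2\pi ft)\int_0^\infty d\tau\,e^{-\tau/T_1}\,\mathrm{Re}\,E(t,\tau),\tag{8}$$

$$P=\frac{\eta\,\Phi\,W d^2e^{-d}}{cL},\qquad E(t,\tau)=\frac{\langle D(t-\tau)D'^\dagger(t)D'(0)D^\dagger(-\tau)\rangle}{\bar M^2}.$$

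No Gaussian or Markov approximation has been made for the matrix. The function $E$ is the correlator that governs a stimulated photon echo with pulse separation $\min(t,\tau)$ and waiting time $|t-\tau|$ [6]. Integration over $f$ gives the sum rule

$$\mathcal A=\kappa PT_1,\qquad \kappa=\int_0^\infty\frac{d\tau}{T_1}\,e^{-\tau/T_1}E(0,\tau).\tag{9}$$

As an example, let the matrix produce only white noise of the transition frequency, with pure dephasing rate $\gamma^*$. The phase in $E$ accumulates where the intervals $(-\tau,0)$ and $(t-\tau,t)$ do not overlap, so $E=\kappa e^{-2\gamma^*\min(t,\tau)}$. With $1/T_2=\gamma^*+1/2T_1$, the inner integral in (8) equals

$$\kappa\left[T_2/2+(T_1-T_2/2)e^{-2t/T_2}\right].$$

The constant term is elastic scattering. At $f\neq0$,

$$N(f)=\frac{2\mathcal A}{\pi}\left(1-\frac{T_2}{2T_1}\right)\frac{\delta}{\delta^2+f^2},\qquad\delta=\frac1{\pi T_2}.\tag{10}$$

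This gives the law $N\propto1/\delta$ of [4] together with its coefficient. The law requires $f\ll\delta$, $T_2\ll T_1$ and a fixed $T_1$. The half-width of the noise spectrum also gives $\delta$ directly, without calibration.

More information follows if the probe is switched on at time zero. The integral (4) then stops at $\tau=t$. The correlator of the normalized signal at times $\theta$ and $\theta+t$ becomes $K(\theta,t)=2P\int_0^\theta e^{-\tau/T_1}\mathrm{Re}\,E(t,\tau)\,d\tau$. Hence

$$\mathrm{Re}\,E(t,\theta)=\frac{e^{\theta/T_1}}{2P}\,\frac{\partial K}{\partial\theta}.\tag{11}$$

The build-up of the noise thus resolves spectral diffusion in waiting time.

### Kramers ions

For Nd³⁺ and Yb³⁺, both levels are Kramers doublets. We take the $D_i$ to act on the ion alone and neglect field-induced mixing with other doublets.

A time-even Hermitian operator on a Kramers doublet is a multiple of the identity. On the respective doublets we therefore have

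$$D_iD_j^\dagger+D_jD_i^\dagger=2M_{ij},\qquad D_i^\dagger D_j+D_j^\dagger D_i=2M_{ij},\tag{12}$$

where $M$ is the real symmetric absorption tensor of the site. Define

$$t_1=\langle(\mathrm{Tr}M)^2\rangle,\qquad \mu=\langle\mathrm{Tr}M^2\rangle/t_1 .$$

The parameter $\mu$ runs from $1/3$ for isotropic sites to $1$ for linear oscillators. Isotropy of the glass gives

$$\langle M_{ij}M_{kl}\rangle=\frac{t_1}{30}\left[(4-2\mu)\delta_{ij}\delta_{kl}+(3\mu-1)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\right].\tag{13}$$

For a linear probe, $D'^\dagger D'=M_{yy}$ and $DD^\dagger=M_{xx}$ are numbers. All evolution operators then cancel in $E(0,\tau)$, and

$$\kappa_L=\frac{\langle M_{xx}M_{yy}\rangle}{\bar M^2}=\frac{(2-\mu)\,t_1}{15\bar M^2}.\tag{14}$$

For sites of equal strength, $\kappa_L=3(2-\mu)/5$ lies between $3/5$ and $1$. Thus, at given $P$ and $T_1$, the total noise power in linear light is independent of TLS dynamics, spin dynamics and magnetic field. These only redistribute it in frequency.

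For a circular probe, (12) gives $D^\dagger D=M_0+Q$ and $D'^\dagger D'=M_0-Q$, where

$$M_0=\tfrac12(M_{xx}+M_{yy}),\qquad Q=\tfrac i2(D_y^\dagger D_x-D_x^\dagger D_y).$$

The operator $Q$ is time-odd and hence traceless: it is a component of the excited-state spin. Multiplying $D_x^\dagger D_y=M_{xy}+iQ$ by its adjoint gives $Q^2=M_{xx}M_{yy}-M_{xy}^2$. By (13),

$$\langle M_0^2\rangle=t_1(3+\mu)/30,\qquad\langle Q^2\rangle=5t_1(1-\mu)/30 .$$

For unpolarized ions in stationary classical local fields,

$$\bar M^2E(0,\tau)=\langle M_0^2\rangle-\tfrac12\langle\mathrm{Tr}\,Q(0)Q(-\tau)\rangle .$$

The last term is an autocorrelation function and has a nonnegative spectrum. Its exponential average in (9) is therefore $\zeta\langle Q^2\rangle$ with $0\le\zeta\le1$. A frozen spin has $\zeta=1$, and a spin randomized well within $T_1$ has $\zeta=0$. Applying (2) to the areas, we find

$$\frac{\mathcal A_C}{\mathcal A_L}=\frac{3+\mu-5\zeta(1-\mu)}{2(2-\mu)},\qquad G=\frac{5(1-\mu)(1+\zeta)}{4(2-\mu)}.\tag{15}$$

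If the spins evolve slowly compared with the dephasing in (10), both spectra have the same shape, and (15) also applies to the spectral densities.

Thus Kramers ions give gyrotropic noise unless $\mu=1$, even when their spins are frozen. An ion in a definite spin state is gyrotropic near resonance, and a structural shift of its frequency modulates that gyrotropy. The value $G=1/2$ is reached at $\mu=(1+5\zeta)/(3+5\zeta)$, which lies between $1/3$ and $3/4$.

As an illustration, each $D_i$ is a real combination of $1,i\sigma_x,i\sigma_y,i\sigma_z$. If the twelve coefficients are independent, identically distributed Gaussians of zero mean, then $\mu=96/168=4/7$ and $3/8\le G\le3/4$.

## 5. The noise at arbitrary saturation

We now keep all orders in $V$. The environment is represented by Markovian decay and dephasing, with times $T_1$ and $T_2$, and by arbitrary stationary random Hamiltonians within each level. We first show that the broadband noise is fixed by the populations.

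### Reduction to populations

Let $\rho_g$, $\rho_e$ and $u$ be the lower, upper and coherence blocks of the density matrix. Let $p=\mathrm{Tr}\rho_e$, with mean $\bar p$. We denote the trace and Hilbert–Schmidt norms by subscripts 1 and 2, and assume $\|V\|\le v$ and $\|D'\|_2\le a$.

Hamiltonian terms conserve $\mathrm{Tr}\rho^2$, while relaxation gives

$$\frac{d}{dt}\mathrm{Tr}\rho^2\le-\frac{4\|u\|_2^2}{T_2}+\frac{2p}{T_1}.$$

In the stationary state, therefore, $\langle\|u\|_2^2\rangle\le\bar p\,T_2/2T_1$.

By the regression theorem [8], the correlators entering $n$ and $m$ are $\mathrm{Tr}[D'^\dagger X(t)]$ and $\mathrm{Tr}[D'X(t)]$. Here $X$ obeys the master equation with $X(0)=D'\rho_e+D'u$.

Write $X=Y+R$, where $Y$ is $D'\rho_e$ propagated without the probe. Then $\|Y(t)\|_1\le ap\,e^{-t/T_2}$, and $Y$ does not contribute to $m$. The remainder $R$ starts from $D'u$ and has the source $-i[V+V^\dagger,Y]$. The full evolution contracts the trace norm, so

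$$\|R\|_1\le r\equiv a\|u\|_2+2vT_2\,ap .$$

Only the off-diagonal blocks of $R$ enter the correlators. Each starts from zero, decays at the rate $1/T_2$, and is driven by a term of norm at most $vr$. Each is therefore bounded by $vT_2r$. After averaging, the contribution of $R$ to either correlator is at most $a^2\bar p\,\epsilon$, where

$$\epsilon=2(vT_2)^2+vT_2\sqrt{T_2/(2T_1\bar p)} .\tag{16}$$

The contribution of $Y$ at $t=0$ is of order $a^2\bar p$. The relative error $\epsilon$ can thus be small even when the saturation parameter $4v^2T_1T_2$ is large. The neglected terms may still form narrow peaks, such as spin resonances, which we do not consider.

### Noise and hole depth

The spectrum of $c\langle\mathrm{Tr}\,D'^\dagger Y\rangle$ is the stimulated-emission coefficient $\alpha_e(f)$. Replacing $D'\rho_e$ by $\rho_gD'$ gives the absorption coefficient $\alpha_g(f)$. We treat propagation in the usual rate-equation approximation [7], which omits coherent wave mixing:

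$$dn/dz=\alpha_e-(\alpha_g-\alpha_e)\,n,\qquad n|_{z=0}=0 .$$

Suppose the two levels have equal degeneracy and the sublevels of each are equally populated. This holds for singlets, for degenerate Kramers doublets in linear light, and for doublets whose spin relaxation is fast and whose splitting is small compared with $k_BT$.

Then $D'\rho_e+\rho_gD'$ does not depend on the probe, so $\alpha_g+\alpha_e=\alpha_0\equiv d/L$. The relative depth of the spectral hole is $H=2\alpha_e/\alpha_0$, with $0\le H\le1$, and

$$dn/dz=\alpha_0\left[H/2-(1-H)\,n\right].\tag{17}$$

Let $h(f)=\alpha_0\int_0^LH\,dz$. This is the reduction of optical depth seen by a weak test beam of polarization $\mathbf e'$, detuned by $f$. With $y(z)=\alpha_0\int_z^L(1-H)\,dz'$, the solution of (17) is

$$2n=\alpha_0\int_0^LHe^{-y}dz=\alpha_0\int_0^Le^{-y}dz-1+e^{-(d-h)} .$$

In the first form we use $y\le d-h$. In the second we use the fact that the hole weakens along the beam, so $y$ is concave and $y\ge(d-h)(1-z/L)$. For a symmetric hole this gives

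$$\eta\,h\,e^{-(d-h)}\le N\le\eta\,h\,\frac{1-e^{-(d-h)}}{d-h}\le\eta h .\tag{18}$$

For an asymmetric hole, the bounds are averaged over $\pm f$. The lower bound is attained when a fully bleached layer is followed by an unbleached one. The upper bound is attained for uniform bleaching.

**In a thin sample, $N(f)=\eta h(f)$: the noise spectrum equals the spectral hole, with no material constant between them.**

### Polarization test

Consider centers with purely linear anisotropy. We model them as singlet transitions with fixed, randomly oriented real dipoles along $\hat{\mathbf n}$. Their frequencies diffuse arbitrarily, but slowly on the scale of $T_2$.

The pumping rate is $\Phi x\,\sigma(t)$, where $x=|\mathbf e\cdot\hat{\mathbf n}|^2$ and $\sigma(t)\ge0$ is the instantaneous cross section. The rate equation has the solution

$$2p(t)=1-\int_0^\infty\frac{d\tau}{T_1}\exp\left[-\frac{\tau}{T_1}-2\Phi x\int_{t-\tau}^t\sigma\,dt'\right].$$

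This is a concave increasing function of $\Phi x$ that vanishes at zero. The same is true of its average $F(\Phi x)$ over sites and histories, weighted by the cross section at any given detuning.

Each hole depth has the form $H(\Phi)=\int F(\Phi x)\,q(x)\,dx$. Here $q$ is the distribution of $x$, weighted by the absorption of the test polarization:

| Probe | Test beam | Density | Range of $x$ | Mean |
|---|---|---|---|---|
| linear | crossed | $q_\perp=3(1-x)/(4\sqrt x)$ | $(0,1)$ | $1/5$ |
| linear | parallel | $q_\parallel=3\sqrt x/2$ | $(0,1)$ | $3/5$ |
| circular | either helicity | $q_C=3x/\sqrt{1-2x}$ | $(0,1/2)$ | $2/5$ |

We compare these by the cut criterion [11]. Let two densities have equal means, with $q_1\ge q_2$ on an interval and $q_1\le q_2$ outside it. Subtract from $F$ the straight line through its values at the ends of that interval. This leaves $\int F(q_1-q_2)\,dx$ unchanged and makes the integrand nonnegative. Hence $\int Fq_1\,dx\ge\int Fq_2\,dx$.

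Integration by parts shows that $H_\perp+\Phi H_\perp'$ has the density $-xq_\perp'=3(1+x)/(8\sqrt x)$. The quantity $H_\parallel(2\Phi/3)$ has a density proportional to $\sqrt x$ on $(0,2/3)$. Both densities have mean $2/5$. The ratio of $q_C$ to either of them rises monotonically from zero to infinity on $(0,1/2)$ and vanishes beyond. Therefore

$$H_C(\Phi)\ge H_\perp(\Phi)+\Phi H_\perp'(\Phi)\ge H_\perp(2\Phi),\qquad H_C(\Phi)\ge H_\parallel(2\Phi/3),\tag{19}$$

where the second inequality follows from concavity.

For a thin sample, the first inequality becomes

$$\frac{N_C}{N_L}\ge1+\frac{d\ln N_L}{d\ln\Phi}.\tag{20}$$

Equality is reached both for a weak probe and at complete saturation. Since the first inequality in (19) is linear, (20) holds for any beam profile.

For a thick sample, let $\Phi_L(z)$ and $\Phi_C(z)$ be the fluxes in the two experiments, and let $k=\Phi_L/\Phi_C$. For $k\ge2/3$, Eq. (19) and concavity give $H_C(\Phi_C)\ge\frac{2}{3k}H_\parallel(\Phi_L)$. Taking the hole depths at zero detuning, we get

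$$\frac{dk}{dz}=\alpha_0k\,(H_\parallel-H_C)\le\alpha_0H_\parallel\left(k-\tfrac23\right).$$

Hence $k(z)-2/3\le[k(0)-2/3]\,\beta$, where $\beta=\exp(\alpha_0\int_0^LH_\parallel dz)$ is the factor by which bleaching raises the transmission of the linear probe.

Choose $k(0)=k_0\equiv(2+4/\beta)/3$. Then $k\le2$ everywhere, and (19) gives $H_C(\Phi_C)\ge H_\perp(\Phi_L)$ at every depth and detuning. The right side of (17) increases with $H$, so

$$N_C(\Phi/k_0)\ge N_L(\Phi),\qquad k_0=\frac23+\frac{4}{3\beta}.\tag{21}$$

This holds for any thickness and any degree of saturation.

## 6. The nature of the observed noise

We now compare these results with the statements in the text of [4]. No data are fitted.

**Magnitude.** For the Nd sample, $cL=1.8\cdot10^{20}$ cm⁻² and $\Phi\approx5\cdot10^{21}$ cm⁻²s⁻¹. We assume the illustrative values $d=1$, $W=3$ THz and $T_1=100\ \mu$s. Equation (9) then gives $\mathcal A\approx3\eta\kappa$ GHz. This is the order needed to keep the noise near the shot-noise level over the detector band, although saturation makes it only an estimate. The same values give $v\approx10^7$ s⁻¹. With $\bar p\gtrsim10^{-4}$ and $\delta\ge100$ MHz, the error parameter (16) is below 0.02.

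**Spectrum.** White TLS noise does not by itself give white polarization noise. For the widths $\delta\le100$ MHz quoted in [4], the spectrum (10) falls at least fiftyfold between 0.1 and 1 GHz. By (18), the observed flatness requires a hole of gigahertz width. Spectral diffusion during $T_1$ and power broadening are possible causes.

**Nonlinearity.** By (18), a broadband noise $N=0.3$ requires $h\ge0.3$, which is an increase in transmission of about 35% or more. Noise near the shot-noise level thus implies substantial saturation.

A linear power dependence does not exclude this. Take a polarization-independent hole $H=s/(1+s)$, with $s$ proportional to the local flux. Then $ds/dz=-\alpha_0s/(1+s)$, and (17) becomes $d(2n)/ds=2n/s-1$. For an input value $s_0$ and transmission $\mathcal T$, the solution is

$$N=\eta s_0\mathcal T\ln(1/\mathcal T),\qquad s_0(1-\mathcal T)=d+\ln\mathcal T .$$

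At $d=1.5$, the ratio $N/s_0$ stays constant within ±5% while $\mathcal T$ rises from 0.22 to 0.5 and $N$ reaches $0.56\eta$.

**Symmetry.** If the probe was weak, as assumed in [4], then (2) and (7) give $G=1/2$. A 20% error in the ratio of the signals would change $G$ by only 0.1.

If the probe was saturating, (21) applies to fixed linear oscillators. Within the reported range of linear growth of $N_L$, it gives $N_C/N_L\ge k_0$. This bound is 2 without bleaching and $4/3$ when the transmission is doubled. It exceeds 1 until the transmission is quadrupled.

Thus in neither regime does $N_C=N_L$ indicate pure linear anisotropy. Two mechanisms can produce this equality. One is Kramers degeneracy, through (15). The other is complete loss of polarization memory, for example by transfer between resonant ions, which makes the emission independent of the probe polarization. Both are compatible with dephasing by TLS, and the reported observations do not distinguish them.

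## 7. Concluding remarks

We have obtained the absolute spectrum (8) and area (9) of the polarization noise, and its gyrotropic share, (2) and (15). For a saturating probe, we have obtained the bounds (18), (20) and (21).

Related connections have been noted before. Kamenskii et al. linked the gain of spin noise to the nonlinear Faraday effect through their common dependence on the homogeneous width [12]. Equation (18) makes a link of this kind absolute and frequency-resolved. Brokmann et al. related the photon correlations of a single emitter to the three-pulse echo [13], and (11) is an ensemble analogue. Site absorption tensors are standard in work on polarized RE fluorescence [14].

The weak-probe results assume independent scatterers and a broad static distribution of frequencies. The saturation results also rely on rate equations and equal sublevel populations, and, for thick samples, on a uniform beam. The predictions have not been tested experimentally. Three measurements would test them directly:

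1. The ellipticity noise should equal the rotation noise.
2. A cross-polarized test beam should reveal a hole that satisfies (18).
3. A dilute glass probed on a singlet-to-singlet transition should give $N_C=2N_L$ at low power.
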